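# Carleman Estimate and State Observation Problem for the Ginzburg–Landau Equation with Space-Time White Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the state observation problem for the cubic Ginzburg–Landau equation on the three-dimensional torus driven by space-time white noise. For the real equation (the dynamical $\Phi^4_3$ model), the state is almost surely determined by one snapshot on any set of positive measure, with Hölder stability. It is also determined by its past on any space-time set of positive measure, with Lipschitz stability. The constants do not depend on the initial data. For the complex equation we prove conditional versions of both estimates from open sets, with no smallness assumption on the dispersion. The main tool is a Carleman estimate for potentials that exist only after renormalization.

**Key Words.** Ginzburg–Landau equation, $\Phi^4_3$ model, Carleman estimate, state observation problem, measurable sets.

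**Mathematics Subject Classification.** 93B07, 35B60, 35Q56, 60H17.

## 1 Introduction

Let $T>0$ and $\mathbb T^3=(\mathbb R/\mathbb Z)^3$, and put $Q=(0,T)\times\mathbb T^3$. We study the equation

$$y_t-(1+ib)\Delta y+(1+ic)|y|^2y=\xi\qquad\text{in }Q,\tag{1.1}$$

where $\xi$ is space-time white noise, in two cases:

- **(R)** $b=c=0$, and $y,\xi$ are real. This is the dynamical $\Phi^4_3$ model.
- **(C)** $b\in\mathbb R\setminus\{0\}$, $c\in\mathbb R$, and $y,\xi$ are complex.

Equation (1.1) describes an order parameter subject to thermal fluctuations. Its solutions are distributions of regularity just below $-1/2$, and the cubic term has to be renormalized. Local solutions were constructed in [11, 3] for (R) and in [13] for (C). Global bounds were proved in [17, 12].

Carleman estimates are a basic tool for recovering a state from partial measurements. For linear Ginzburg–Landau operators they were proved in [8] and, with a multiplicative Brownian noise, in [9]. Dou, Liao and Zhu [4] included the cubic term in the estimate. For the equation without noise in a bounded domain, they obtained conditional stability from an open cylinder. They assume that $|b|<1$, that $c$ is close to $b$, and that one solution lies in $L^\infty(0,T;L^6)$. Their aim was to weaken the a priori bound that linear theory demands of the potential $|y|^2$.

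We treat the situation where $|y|^2$ does not exist even as a distribution. Let $y_1,y_2$ solve (1.1) with the same noise and different initial data. Let $E\subset\mathbb T^3$ and $D\subset Q$. The two questions of [4] become:

- **Identification Problem.** Does $y_1=y_2$ on $D$, or on $\{T\}\times E$, imply $y_1(T)=y_2(T)$?
- **Stability Problem.** Are there $\mathcal K>0$ and $\theta\in(0,1)$ such that

$$\|(y_1-y_2)(T)\|_{L^\infty(\mathbb T^3)}\le \mathcal K\,\|(y_1-y_2)(T)\|_{L^1(E)}^{\theta},\tag{1.2}$$

$$\|(y_1-y_2)(T)\|_{L^\infty(\mathbb T^3)}\le \mathcal K\,\|y_1-y_2\|_{L^1(D)}\ ?\tag{1.3}$$

Our main result, Theorem 4.1, answers both questions affirmatively, almost surely and for all initial data simultaneously. In case (R), the sets $E$ and $D$ need only have positive measure, and no a priori bound is required. In case (C), the spatial observation set is open and $\mathcal K$ depends on a norm that is finite for every solution.

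**Remark 1.1.** The noise is regarded as a known forcing. Subtracting from $y$ the solution of the linear equation leaves a function that is continuous for $t>0$. Observations on measurable sets are therefore meaningful.

The closest earlier results concern linear equations. Duan, Liu and Zhang [5] proved a one-time estimate from a ball for the Ginzburg–Landau operator with a bounded potential. For the heat equation with a bounded time-dependent potential, observability from measurable space-time sets was obtained by Zhu [23] in one dimension and by Wang and Zhang [22] in all dimensions. The case without potential is in [1]. For renormalized potentials, Moench [16] proved strong unique continuation for eigenfunctions of the Anderson operator in dimensions one and two, and null controllability in dimension one. We know of no earlier observability estimate for (1.1).

The method is as follows. The difference $w=y_1-y_2$ is too rough to be inserted in a weighted identity. We show that, after mollification at a scale $r$, it solves the free equation up to an error of size $r^{-4/3}$ times a local average of $w$. A Carleman weight that varies on the scale $r$ can absorb errors up to size $r^{-3/2}$. We therefore mollify at a time-dependent scale matched to the weight. Comparison with simpler equations at small scales was used for elliptic unique continuation in [14].

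Section 2 states the Carleman estimate and two linear observability inequalities. Section 3 proves them. Section 4 applies them to (1.1).

## 2 Carleman estimate for Ginzburg–Landau operators with renormalized potentials

Put $a=1+ib$, $\mathcal P=\partial_t-a\Delta$ and $S(t)=e^{ta\Delta}$, with any $b\in\mathbb R$. We write $\|\cdot\|_\infty$ for the supremum norm and $\|\cdot\|_s$ for the norm of $\mathcal C^s=B^s_{\infty,\infty}(\mathbb T^3)$. For $0<s<1$ this is the Hölder norm. Fix $0\le\varphi\in C_c^\infty(B_1)$ with integral one, and let $\varphi_r=r^{-3}\varphi(\cdot/r)$. Convolutions act in $x$ only. Functions on $\mathbb T^3$ are also regarded as periodic functions on $\mathbb R^3$.

We identify $\mathbb C$ with $\mathbb R^2$, so potentials are real $2\times2$ matrices. Bony's decomposition is written

$$Af=A\succ f+A\circ f+A\prec f,$$

where $A$ carries the higher frequency in $A\succ f$. We recall the following known estimates.

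**Lemma 2.1** ([2, 10], [17, Appendix A], [12, Section 2]). *Let $0<t,r\le1$, $d\ge0$ and $\beta>0$.*

*(i) $\|A\succ f\|_s\le C\|A\|_s\|f\|_\infty$. The norms $\|A\prec f\|_{s+s'}$ (if $s<0$) and $\|A\circ f\|_{s+s'}$ (if $s+s'>0$) are at most $C\|A\|_s\|f\|_{s'}$. Hence $\|Af\|_s\le C\|A\|_s\|f\|_{s'}$ if $s<0<s+s'$.*

*(ii) If $0<s''<1$ and $s+s'<0<s+s'+s''$, then*
$$\|A\circ(Y\succ f)-(A\circ Y)f\|_{s+s'+s''}\le C\|A\|_s\|Y\|_{s'}\|f\|_{s''}.$$

*(iii) One has*
$$\|S(t)f\|_{s+2d}\le Ct^{-d}\|f\|_s,\qquad \|S(t)f\|_\infty\le C\|f\|_\infty,$$
$$\|S(t)f-f\|_\infty\le Ct^{1/3}\|f\|_{2/3},\qquad \|S(r^2)f\|_\infty+\|\varphi_r*f\|_\infty\le Cr^{-\beta}\|f\|_{-\beta}.$$

*(iv) If $0<s'<1$, then*
$$\|S(t)(A\succ f)-(S(t)A)\succ f\|_{s+s'+2d}\le Ct^{-d}\|A\|_s\|f\|_{s'}.$$

In Sections 2 and 3, $w\in C^1([t_0,t_1];C^\infty(\mathbb T^3))$ solves

$$\mathcal Pw=Vw,\tag{2.1}$$

where $V\in C([t_0,t_1];C^\infty(\mathbb T^3))$. Smoothness is used only qualitatively. The estimates depend on $V$ only through the number $M$ below.

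**Condition 2.1.** *There are $M\ge1$ and a matrix function $Y\in C^1([t_0,t_1];C^\infty(\mathbb T^3))$ such that, at every time,*

$$\|Y\|_{9/10}+\|\mathcal PY\|_{-11/10}+\|V-\mathcal PY+(\mathcal PY)\circ Y\|_{-3/5}\le M.$$

**Remark 2.1.** This condition does not bound $V$ in any space of distributions, since $V$ may contain a divergent constant that cancels against $(\mathcal PY)\circ Y$. Bounded potentials correspond to $Y=0$.

We now introduce the weights. Put

$$\gamma=\frac1{8(1+b^2)},\qquad p=2-\frac1{1+|b|+2b^2}\in[1,2),\qquad \nu=\frac1{20}.$$

Note that $p=1$ when $b=0$. For $\lambda\ge16$, $0<\delta\le1/2$ and $\sigma=\delta-t\in[\delta,2]$, let

$$\Lambda(\sigma)=\int_\sigma^1\Big(2-s^\nu+\frac\delta s\Big)\frac{ds}{s^p},\qquad \ell=\lambda\Lambda(\sigma)-\frac{\gamma|x|^2}{\sigma},\qquad \varpi=\sigma^{\nu-1}+\frac{\delta}{\sigma^{2}}.$$

Let $R=3\sqrt{\lambda/\gamma}$ and $R_\delta=\gamma^{-1}\sqrt\lambda\,\delta^{1-p/2}$. For $\delta\le\sigma\le1$ we have

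$$\log(1/\sigma)\le\Lambda(\sigma)\le3\sigma^{1-p}\log(1/\sigma),\qquad \sigma\Lambda(\sigma)\le3.\tag{2.2}$$

Given $x_0\in\mathbb R^3$ and $0<h\le(t_1-t_0)/2$, put

$$\tilde w(t,x)=w(t_1+ht,\,x_0+\sqrt h\,x),\qquad W=\sup_{[-2,0]\times B_R}|\tilde w|.$$

From now on, constants depend only on $b$ unless stated otherwise.

**Theorem 2.1.** *There are $c_0,C>0$ such that, if Condition 2.1 holds, $\lambda\ge16$ and $M^{12}h^2\lambda\le c_0$, then for every $\delta\in(0,1/2]$,*

$$\int_{\delta-1}^0\int_{B_R}\varpi e^{2\ell}|\tilde w|^2dxdt\le Ce^{2\lambda\Lambda(\delta)}\int_{B_{R_\delta}}|\tilde w(0,x)|^2dx+C\lambda^3W^2.\tag{2.3}$$

We call $E\subset\mathbb T^3$ and $D\subset(t_0,t_1)\times\mathbb T^3$ *admissible* in the following cases:

- If $b=0$, they are measurable and have positive measure.
- If $b\ne0$, the set $E$ is open and nonempty, and $D=J\times E$ with $J$ of positive measure.

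**Theorem 2.2.** *For every admissible $E$ there is $\theta_E\in(0,1)$, depending only on $b$ and $E$, with the following property. If Condition 2.1 holds, $t_1-t_0\le1$ and $0<\theta\le\theta_E$, then*

$$\|w(t_1)\|_\infty\le e^{C(M^{12}+1/(t_1-t_0))}\,\|w(t_1)\|_{L^1(E)}^\theta\,\|w(t_0)\|_\infty^{1-\theta}.\tag{2.4}$$

*For $b=0$ one can take $1/\theta_E=C\log(2/|E|)$.*

**Theorem 2.3.** *For every admissible $D$ there is $C_D$, depending only on $b$, $D$ and $t_1-t_0$, such that Condition 2.1 implies*

$$\|w(t_1)\|_\infty\le e^{C_DM^{12}}\|w\|_{L^1(D)}.\tag{2.5}$$

## 3 Proof of Theorems 2.1–2.3

Condition 2.1 is assumed throughout this section.

### 3.1 Local estimates

The first lemma is a paracontrolled estimate in the manner of [10, 17], with explicit dependence on the scale. For functions on a time interval $[0,\tau]$, put

$$\|f\|_*=\sup_s\big(\|f(s)\|_\infty+s^{1/3}\|f(s)\|_{2/3}\big)+\sup_{s'<s}\frac{s'^{1/3}\|f(s)-f(s')\|_\infty}{(s-s')^{1/3}}.$$

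**Lemma 3.1.** *There is $c_1\in(0,1)$ with the following property. Let $f$ be a classical solution of $\mathcal Pf=Vf+g$, smooth in $x$, on a subinterval of $[t_0,t_1]$ of length $\tau=4r^2\le c_1M^{-6}$. Translate this interval to $[0,\tau]$. Then*

$$\|f\|_*+M^{-2}r^{4/3}\|\varphi_r*(Vf)(\tau)\|_\infty\le CH,\qquad H=\|f(0)\|_\infty+\tau^{2/3}\sup_s\|g(s)\|_{-2/3}.$$

*Proof.* Put $A=\mathcal PY$, $Z=V-A+A\circ Y$, $f^\sharp=f-Y\succ f$, and

$$\mathcal N=\|f\|_*+\sup_s s^{3/5}\|f^\sharp(s)\|_{6/5}<\infty.$$

Then $Vf=F_1+F_2+F_3$, where

$$F_1=A\succ f,\qquad F_2=A\prec f+\big[A\circ(Y\succ f)-(A\circ Y)f\big]+Zf,\qquad F_3=A\circ f^\sharp.$$

By Lemma 2.1(i) and (ii),

$$\|F_j(s)\|_{-\beta_j}\le CM^2\mathcal Ns^{-\mu_j},\qquad (\beta_j,\mu_j)=\big(\tfrac{11}{10},0\big),\ \big(\tfrac35,\tfrac13\big),\ \big(\tfrac1{10},\tfrac35\big).\tag{3.1}$$

In each case $\beta_j+2\mu_j\le4/3$.

Let $IF(s)=\int_0^sS(s-s')F(s')ds'$. Suppose that $\|F(s)\|_{-\beta}\le s^{-\mu}$, with $0<\beta<4/3$, $\mu\ge0$ and $\beta+2\mu\le4/3$. Integrating the bounds of Lemma 2.1(iii) gives

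$$\|IF\|_*\le C\tau^{1-\mu-\beta/2},\qquad\text{and}\qquad s^{3/5}\|IF(s)\|_{6/5}\le C\tau^{1-\mu-\beta/2}\ \text{ if }\beta<\tfrac45.\tag{3.2}$$

Here the time increments with $s\le2s'$ are estimated by writing $IF(s)-IF(s')$ as $(S(s-s')-1)IF(s')$ plus the integral over $(s',s)$. For $s>2s'$ the supremum bound suffices.

Since $f=S(s)f(0)+I(F_1+F_2+F_3+g)$, we get $\|f\|_*\le CH+CM^2\tau^{1/3}\mathcal N$. The same bound holds for all contributions to $s^{3/5}\|f^\sharp(s)\|_{6/5}$ other than $IF_1-Y\succ f$. For that term we use $IA=Y-S(s)Y(0)$ to write

$$\begin{aligned}IF_1(s)-Y(s)\succ f(s)={}&\int_0^sS(s-s')\big[A(s')\succ(f(s')-f(s))\big]ds'\\&+\int_0^s\Big(S(s-s')\big[A(s')\succ f(s)\big]-\big[S(s-s')A(s')\big]\succ f(s)\Big)ds'\\&-\big[S(s)Y(0)\big]\succ f(s).\end{aligned}$$

By Lemma 2.1(i), (iii) and (iv), both integrands have $\mathcal C^{6/5}$ norm at most $CM\mathcal N(s-s')^{-49/60}s'^{-1/3}$. The integrals and the last term are therefore bounded in $\mathcal C^{6/5}$ by $CM\mathcal Ns^{-3/20}$.

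Thus $\mathcal N\le CH+CM^2\tau^{1/3}\mathcal N$, and $\mathcal N\le CH$ if $c_1$ is small. Finally, (3.1) gives

$$\|\varphi_r*F_j(\tau)\|_\infty\le CM^2\mathcal Nr^{-\beta_j-2\mu_j}\le CM^2Hr^{-4/3}.\qquad\square$$

Iterating the lemma with $g=0$, we obtain

$$\|w(t)\|_\infty\le Ce^{CM^6(t-t')}\|w(t')\|_\infty,\qquad t_0\le t'\le t\le t_1.\tag{3.3}$$

For $z=(t,x)$ let $Q_r(z)=(t-r^2,t]\times B_r(x)$. Let $[w]_{\alpha,Q_r(z)}$ be the Hölder seminorm for the distance $|t-t'|^{1/2}+|x-x'|$, and put

$$\langle w\rangle_r(z)=r^{-5/2}\|w\|_{L^2(Q_{4r}(z))}.$$

**Lemma 3.2.** *There is $c_2>0$ such that, for $r\le c_2M^{-3}$ and $t_0+16r^2\le t\le t_1$,*

$$\|w\|_{L^\infty(Q_r(z))}+r^{2/3}[w]_{2/3,Q_r(z)}\le C\langle w\rangle_r(z),\tag{3.4}$$

$$|(\varphi_r*\mathcal Pw)(z)|\le CM^2r^{-4/3}\langle w\rangle_r(z).\tag{3.5}$$

*Proof.* Take a standard cutoff $\chi\in C_c^\infty(B_{2r}(x))$ equal to one on $B_r(x)$. Then $f=\chi w$ solves $\mathcal Pf=Vf+g$ on $[t-4r^2,t]$, with

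$$g=aw\Delta\chi-2a\operatorname{div}(w\nabla\chi).$$

Since $L^{9/2}\subset\mathcal C^{-2/3}$,

$$\|g\|_{-2/3}\le C\|w\Delta\chi\|_{L^{9/2}}+C\|w\nabla\chi\|_{1/3}\le Cr^{-4/3}\big(\|w\|_{L^\infty(Q_{2r}(z))}+r^{1/3}[w]_{1/3,Q_{2r}(z)}\big).$$

Apply Lemma 3.1 and interpolate between the $2/3$-Hölder norm and the $L^2$ norm. For every $\eta>0$,

$$\begin{aligned}&\|w\|_{L^\infty(Q_r(z))}+r^{2/3}[w]_{2/3,Q_r(z)}+M^{-2}r^{4/3}|(\varphi_r*\mathcal Pw)(z)|\\&\qquad\le\eta r^{2/3}[w]_{2/3,Q_{2r}(z)}+C_\eta r^{-5/2}\|w\|_{L^2(Q_{2r}(z))}.\end{aligned}\tag{3.6}$$

We absorb the first term on the right as in [21]. Let $\Xi$ be the supremum of $\rho^{19/6}[w]_{2/3,Q_\rho(z')}$ over all $z',\rho$ with $Q_{2\rho}(z')\subset Q_{4r}(z)$. Dividing a segment into 32 equal parts shows that

$$[w]_{2/3,Q_\rho(z')}\le C\sup_{z''\in Q_\rho(z')}[w]_{2/3,Q_{\rho/4}(z'')}.$$

For such $z''$, the pair $z'',\rho/2$ also occurs in the definition of $\Xi$. Hence (3.6), at radius $\rho/4$, gives $\Xi\le C\eta\Xi+C_\eta\|w\|_{L^2(Q_{4r}(z))}$. For small $\eta$ it follows that $r^{2/3}[w]_{2/3,Q_{2r}(z)}\le C\langle w\rangle_r(z)$. Inserting this in (3.6) proves the lemma. $\square$

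### 3.2 A weighted inequality for the Ginzburg–Landau operator

Gaussian weights are classical in parabolic unique continuation [20, 6]. The commutator computation below is of the type in [7]. That an exponent $p<2$ is available for every $b$ was observed in [5].

**Lemma 3.3.** *Let $u\in C^1([\delta-1,0];C_c^\infty(\mathbb R^3))$ vanish at $t=\delta-1$. Then*

$$\nu\lambda\iint\varpi e^{2\ell}|u|^2\le\frac12\iint\sigma^pe^{2\ell}|\mathcal Pu|^2+\int\big(3\lambda-4\gamma^2\delta^{p-2}|x|^2\big)\,|e^{\ell}u|^2(0,x)\,dx.\tag{3.7}$$

*Proof.* Put $v=e^\ell u$, $g=e^\ell\mathcal Pu$, $k=-\lambda\Lambda'(\sigma)$ and $\mathcal B=\frac{4\gamma}\sigma(x\cdot\nabla+\frac32)$. Since $\ell_t=k-2(1+b^2)|\nabla\ell|^2$, we have $g=v_t-\mathcal Sv-\mathcal Av$, where

$$\mathcal S=\mathcal S_0+k,\qquad\mathcal S_0=\Delta-(1+2b^2)|\nabla\ell|^2+ib\mathcal B,\qquad\mathcal A=ib(\Delta+|\nabla\ell|^2)+\mathcal B.$$

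On $L^2(\mathbb R^3;\mathbb C)$, the operator $\mathcal S$ is symmetric and $\mathcal A$ is skew-symmetric.

Let $\mathcal E=-\Delta+|\nabla\ell|^2$. From $|\nabla\ell|^2=4\gamma^2|x|^2/\sigma^2$ one finds

$$\sigma[\Delta,\mathcal B]=8\gamma\Delta,\qquad\sigma[|\nabla\ell|^2,\mathcal B]=-8\gamma|\nabla\ell|^2,\qquad\sigma[\Delta,|\nabla\ell|^2]=4\gamma\mathcal B.$$

Using $8\gamma(1+b^2)=1$, we obtain

$$\sigma[\mathcal S_0,\mathcal A]=\Delta+|\nabla\ell|^2+ib\mathcal B,\qquad\sigma\partial_t\mathcal S_0=-2(1+2b^2)|\nabla\ell|^2+ib\mathcal B.$$

The sum of these two operators is $2\mathcal S_0+\mathcal E$. Consequently

$$\begin{aligned}\frac d{dt}\big[\sigma^p(\mathcal Sv,v)\big]={}&\sigma^{p-1}\big(((2-p)\mathcal S_0+\mathcal E)v,v\big)+(\sigma^pk)_t\|v\|^2\\&+2\sigma^p\|\mathcal Sv\|^2+2\sigma^p\operatorname{Re}(\mathcal Sv,g).\end{aligned}\tag{3.8}$$

Since $|(ib\mathcal Bv,v)|\le2|b|\,\|\nabla v\|\,\|v\nabla\ell\|$, we have

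$$\|v\nabla\ell\|^2\le-(\mathcal S_0v,v)\le(1+|b|+2b^2)(\mathcal Ev,v).\tag{3.9}$$

By the choice of $p$, the first term on the right of (3.8) is nonnegative. The second is at least $\nu\lambda\varpi\|v\|^2$. The last two add up to at least $-\frac12\sigma^p\|g\|^2$. Integrate in time, and use (3.9) and $\delta^pk(\delta)\le3\lambda$ at $t=0$. This gives (3.7). $\square$

### 3.3 Proof of Theorem 2.1

We write $w$ for $\tilde w$. If $c_0$ is small, then $\sqrt h\le c_2M^{-3}$. By scaling, (3.4) and (3.5) hold for $-1\le t\le0$ and $r\le1/4$, with $M^2$ replaced by $M^2h^{1/3}$. The proof has three steps.

*Step 1. Local averages.* Put

$$\ell^*=\ell+\lambda\Lambda,\qquad G=\{\delta\le\sigma\le1,\ \ell^*\ge0\},\qquad\mathcal I=\iint_G\varpi e^{2\ell}|w|^2+\lambda^{3/2}W^2.$$

By (2.2), $|x|^2\le6\lambda/\gamma$ on $G$, and

$$e^\ell\le e\,\sigma^\lambda\qquad\text{where }\ell^*\le1\text{ and }\sigma\le1.\tag{3.10}$$

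Also $\ell\le0$ for $1\le\sigma\le2$. Hence $\varpi e^{2\ell}\le C$ outside $G$, and the left side of (2.3) is at most $C\mathcal I$.

For $\eta\in(0,1)$ to be chosen, define two scales:

$$\varrho=\lambda^{-1/2}\sigma^{p/2+\nu},\qquad r=\eta\sigma^\nu\varrho.$$

On $G$ we have $\gamma|x|^2\le2\lambda\sigma\Lambda$. Thus (2.2) gives

$$|\ell_t|+|\nabla\ell|^2+|\Delta\ell|\le C\varrho^{-2}\qquad\text{on }G,\tag{3.11}$$

and the same holds for $\ell^*$.

Let $z\in G$. The cylinder $Q_{4\varrho}(z)$ lies in $[-2,0]\times B_R$. Since $16\varrho^2\le\sigma$, the variable $\sigma$ changes by at most a factor 2 on it. Therefore $\varrho$, $r$ and $\varpi$ change by bounded factors, (3.11) persists, and $\ell$ has bounded oscillation there. Fubini's theorem now yields

$$\iint_G\varpi e^{2\ell}\big(\langle w\rangle_\varrho^2+\langle w\rangle_r^2\big)\le C\mathcal I,\tag{3.12}$$

with $C$ independent of $\eta$.

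*Step 2. Mollification.* Let $u_0(t)=\varphi_{r(t)}*w(t)$ and $\psi=-\operatorname{div}(x\varphi)$. Then

$$\mathcal Pu_0=\varphi_r*\mathcal Pw+\frac{r_t}{r}\,\psi_r*w,\qquad\Big|\frac{r_t}r\Big|\le\frac2\sigma.$$

The function $\psi$ has mean zero. We use (3.4) at radius $\varrho$ and (3.5) at radius $r$. On $G$ this gives

$$|w-u_0|\le C\eta^{2/3}\langle w\rangle_\varrho,\qquad|\mathcal Pu_0|\le CM^2h^{1/3}r^{-4/3}\langle w\rangle_r+C\sigma^{-1}(\eta\sigma^\nu)^{2/3}\langle w\rangle_\varrho.\tag{3.13}$$

Since $p+19\nu\le3$ and $p\ge1$,

$$\sigma^pr^{-8/3}\le\eta^{-8/3}\lambda^{4/3}\varpi,\qquad\sigma^{p-2+4\nu/3}\le\varpi.$$

Moreover $M^4h^{2/3}\lambda^{1/3}\le c_0^{1/3}$. By (3.12),

$$\frac1\lambda\iint_G\sigma^pe^{2\ell}|\mathcal Pu_0|^2\le C\big(\eta^{-8/3}c_0^{1/3}+\eta^{4/3}\big)\mathcal I.\tag{3.14}$$

*Step 3. Cutoff and absorption.* Let $\zeta:\mathbb R\to[0,1]$ be smooth, with $\zeta=0$ on $(-\infty,0]$ and $\zeta=1$ on $[1,\infty)$. The function $u=\zeta(\ell^*)u_0$ is supported in $G$ and vanishes at $\sigma=1$.

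The commutator $[\mathcal P,\zeta(\ell^*)]u_0$ is supported in $\{0\le\ell^*\le1\}$. By (3.11) it is bounded by $Cr^{-2}W$. By (3.10), its contribution to $\lambda^{-1}\iint\sigma^pe^{2\ell}|\mathcal Pu|^2$ is at most $C\eta^{-4}\lambda^{5/2}W^2$. Also, by (3.10), (3.12) and (3.13),

$$\mathcal I\le C\iint\varpi e^{2\ell}|u|^2+C\eta^{4/3}\mathcal I+C\lambda^{3/2}W^2.$$

The last integrand in (3.7) is positive only for $|x|<\frac{\sqrt3}2R_\delta$, and $r\le R_\delta/128$ at $t=0$. That integral is therefore at most $3\lambda e^{2\lambda\Lambda(\delta)}\int_{B_{R_\delta}}|w(0)|^2$. Combining these bounds with (3.7) and (3.14), we find

$$\mathcal I\le C\big(\eta^{-8/3}c_0^{1/3}+\eta^{4/3}\big)\mathcal I+Ce^{2\lambda\Lambda(\delta)}\int_{B_{R_\delta}}|w(0)|^2+C\eta^{-4}\lambda^3W^2.$$

Choose first $\eta$ and then $c_0$ small. This proves (2.3). $\square$

### 3.4 Propagation of smallness

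We return to the original variables. Put $f=w(t_1)$ and

$$W(x,\rho,\lambda)=\sup_{[t_1-\rho^2/\lambda,\,t_1]\times B_\rho(x)}|w|,\qquad m(x,\rho)=\Big(\frac1{|B_\rho|}\int_{B_\rho(x)}|f|^2\Big)^{1/2}.$$

Note that $W(x,\rho,\lambda)$ is nonincreasing in $\lambda$.

**Lemma 3.4.** *There are $C_0\ge16$ and $\vartheta_0\in(0,1)$ such that the following holds whenever $\lambda\ge C_0(1+M^{12}\rho^4)$ and $\rho^2/\lambda\le t_1-t_0$.*

*(a) For $0<\vartheta\le1$ there is $K_\vartheta$, depending only on $b$ and $\vartheta$, such that*
$$\sup_{B_{\vartheta_0\rho}(x_0)}|f|\le K_\vartheta^\lambda\,m(x_0,\vartheta\rho)+e^{-\lambda}W(x_0,\rho,\lambda).$$
*If $b=0$, one can take $K_\vartheta=(2/\vartheta)^C$.*

*(b) If $b=0$, $\Gamma\ge1$ and $0<\vartheta\le1/\Gamma$, then*
$$W(x_0,\Gamma\vartheta\rho,\lambda)\le C_\Gamma^\lambda\big(m(x_0,\vartheta\rho)+\vartheta^\lambda W(x_0,\rho,\lambda)\big),$$
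*where $C_\Gamma$ depends only on $\Gamma$.*

*Proof.* Take $h=\gamma\rho^2/(9\lambda)$. Then $\sqrt hR=\rho$ and $W\le W(x_0,\rho,\lambda)$. Theorem 2.1 applies if $C_0$ is large.

(a) Let $L\ge1$ be large, and let $s\le1/3$ be so small that $(L+2)\sqrt{\lambda s}\le R$. Put $r=\sqrt{s/\lambda}$. For $|x'|\le\sqrt{\lambda s}$, let $B'$ be the ball of radius $L\sqrt{\lambda s}=L\lambda r$ about $x'$. Define

$$F(t)=r^{-3}\int_{B'}e^{-|x-x'|/r}|\tilde w(t,x)|^2dx+e^{-L\lambda/2}W^2,\qquad\Phi(t)=r^{-2}\int_{-2s}^tF.$$

Apply (3.4) at each point of $B'$ and use Fubini's theorem, bounding $\tilde w$ by $W$ outside $B'$. Since $16r^2\le s$, we get

$$|\tilde w(t,x')|^2+F(t)\le C_1\Phi(t)\qquad\text{for }-s\le t\le0.$$

Thus $\Phi'\le C_1r^{-2}\Phi$ on $[-s,0]$. Gronwall's inequality gives

$$|\tilde w(0,x')|^2\le C_1e^{C_1\lambda}\Big(r^{-5}\int_{-2s}^{-s}\int_{B'}|\tilde w|^2+\lambda e^{-L\lambda/2}W^2\Big).$$

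Fix $L$ so that the last term contributes at most $\frac12e^{-2\lambda}W^2$.

Let $\delta\le s$. On the domain of integration we have $s\le\sigma\le3s$. Hence $\varpi\ge1$ and $e^{-\ell}\le(3se^{\gamma(L+1)^2})^\lambda$ there. We apply (2.3) and fix $s$ small, independently of $\lambda\ge16$, to obtain

$$|\tilde w(0,x')|^2\le\frac{e^{2\lambda\Lambda(\delta)}}{|B_R|}\int_{B_{R_\delta}}|\tilde w(0)|^2+e^{-2\lambda}W^2.$$

Take the largest $\delta\le s$ with $R_\delta\le\vartheta R$. It exists because $p<2$, and it depends only on $b$ and $\vartheta$. This proves (a) with $\vartheta_0=\sqrt{\gamma s}/3$ and $K_\vartheta=e^{\Lambda(\delta)}$. If $b=0$, then $\delta\ge\min(s,\vartheta^2)$ and $K_\vartheta\le\delta^{-3}$.

(b) We may assume $\vartheta\le1/(10\Gamma)$, since otherwise the inequality holds with $C_\Gamma=10\Gamma$. Take $\delta=\vartheta^2$, so that $R_\delta\le\vartheta R$. In the scaled variables, the cylinder on the left is

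$$\{-72\Gamma^2\delta\le t\le0,\ |x|<\Gamma\vartheta R\}.$$

Let $z$ belong to it. On $Q_{4\vartheta}(z)$ we have $\sigma\le89\Gamma^2\delta\le1$ and $|x|\le2\Gamma\vartheta R<R$. Hence $\varpi\ge1/(C_\Gamma\delta)$ and $\ell\ge\lambda\Lambda(\delta)-C_\Gamma\lambda$ there. By (3.4) at radius $\vartheta$, (2.3) and (2.2),

$$|\tilde w(z)|^2\le C_\Gamma^\lambda\delta^{-3/2}\Big(\int_{B_{\vartheta R}}|\tilde w(0)|^2+\lambda^3\delta^{2\lambda}W^2\Big).$$

Since $|B_{\vartheta R}|=C(\lambda\delta)^{3/2}$, this proves (b). $\square$

For $b=0$ we now pass from balls to measurable sets. We follow a doubling index through nested cubes, a strategy taken from Logunov and Malinnikova [15]. Put

$$\Gamma=1+\frac2{\vartheta_0}>3,\qquad\lambda_*=C_0M^{12}\Gamma^4+\frac{\Gamma^2}{t_1-t_0}.$$

If $\rho\le1$ and $\lambda\ge C_0+\lambda_*\rho^2$, then Lemma 3.4 applies to every radius at most $\Gamma\rho$.

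Let $q\subset q_0=[0,1]^3$ be a closed dyadic cube with center $x_q$ and side $\rho_q$. Put $|f|_q=\max_q|f|$ and

$$n(q)=\min\big\{N\ge C_0+\lambda_*\rho_q^2:\ W(x_q,\Gamma\rho_q,N)\le e^N|f|_q\big\},\qquad N(q)=\sup_{q'\subset q}n(q').$$

**Lemma 3.5.** *If $b=0$ and $f\not\equiv0$, then*

$$\int_{\mathbb T^3}\Big(\frac{\|f\|_\infty}{|f(x)|}\Big)^\beta dx\le2,\qquad\beta=\frac1{Cn(q_0)}.$$

*Proof. Step 1. The index is almost monotone.* Suppose that $|f|_q>0$, and let $N=n(q)$ and $q'\subsetneq q$. Put $\rho=(\Gamma-1)\rho_q$ and $\vartheta=\rho_{q'}/(2\rho)\le1/(2\Gamma)$. Then

$$q\subset B_{\vartheta_0\rho}(x_{q'}),\qquad m(x_{q'},\vartheta\rho)\le|f|_{q'},\qquad W(x_{q'},\rho,\lambda)\le e^N|f|_q\ \text{ for }\lambda\ge N.$$

Lemma 3.4(a) with $\lambda=2N$ gives $e^N|f|_q\le\vartheta^{-C'N}|f|_{q'}$ for some $C'\ge1$. Lemma 3.4(b), with $2\Gamma$ in place of $\Gamma$ and $\lambda=C'N$, then gives

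$$W(x_{q'},\Gamma\rho_{q'},\lambda)\le2C^\lambda|f|_{q'}.$$

Thus $|f|_{q'}>0$ for all dyadic cubes, and for some $C_2\ge1$,

$$N(q)\le C_2\,n(q).\tag{3.15}$$

*Step 2. The index drops near a maximum point.* Let $q^*\subset q$ be a dyadic cube of side $2^{-j}\rho_q$ containing a point $x^*$ with $|f(x^*)|=|f|_q$. We claim that, for a sufficiently large absolute constant $j$,

$$N(q^*)\le\tfrac12N(q)\qquad\text{or}\qquad|f|\ge\tfrac12|f|_q\ \text{ on }q^*.\tag{3.16}$$

Let $0<\eta<1$ and $\lambda=C_0+\eta^2n(q)$. Since $(\eta\rho_q)^2/\lambda\le\rho_q^2/n(q)$ and $|f|_{q^*}=|f|_q$,

$$W(x_{q^*},\eta\rho_q,\lambda)\le e^{n(q)}|f|_{q^*}.$$

Take $j$ so large that $\vartheta=2^{-j-1}/\eta$ is at most $\min(1/(2\Gamma),e^{-1/\eta^2})$. Then $\vartheta^\lambda e^{n(q)}\le1$. Lemma 3.4(b) gives $W(x_{q^*},\Gamma\rho_{q^*},\lambda)\le2C^\lambda|f|_{q^*}$. With (3.15), this yields

$$N(q^*)\le C_3\big(C_0+\eta^2N(q)\big),$$

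where $C_3\ge1$ is independent of $\eta$ and $j$. Choose $\eta^2=1/(4C_3)$. The first alternative in (3.16) then holds whenever $N(q)\ge N_1:=4C_0C_3$.

If $N(q)<N_1$, then $\lambda_*\rho_q^2\le N_1$, so $\rho_q\le CM^{-6}$. Also $W(x_q,\Gamma\rho_q,N_1)\le e^{N_1}|f|_q$. We can therefore use (3.4) at $(t_1,x^*)$, with radius a small fixed multiple of $\rho_q$. For large $j$ it gives $|f-f(x^*)|\le C2^{-2j/3}|f|_q$ on $q^*$. Increasing $j$, we obtain the second alternative.

*Step 3. Induction over generations.* For almost every $x\in q$, let $q_k(x)$ be the dyadic cube of side $2^{-jk}\rho_q$ containing $x$. Put

$$J_k(q)=\frac1{|q|}\int_q\Big(\frac{|f|_q}{|f|_{q_k(x)}}\Big)^\beta dx,\qquad\alpha=2^{-3j},\qquad C_4=\frac{8j}\alpha,\qquad\beta=\frac1{C_4C_2n(q_0)}.$$

By (3.15), $C_4\beta N(q)\le1$ for every $q$. We show by induction on $k$ that

$$J_k(q)\le1+C_4\beta N(q)\qquad\text{for all }q.$$

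The case $k=0$ is clear. For the induction step, write $N=N(q)$. The parent of a dyadic cube $q'$ lies in $B_{\Gamma\rho_{q'}}(x_{q'})$. Hence $|f|_q\le e^{jN}|f|_{q'}$ for each of the $1/\alpha$ subcubes $q'$ of side $2^{-j}\rho_q$.

Each of these subcubes satisfies $J_{k-1}(q')\le1+C_4\beta N$. By (3.16), the cube $q^*$ satisfies $J_{k-1}(q^*)\le1+C_4\beta N/2$. In the second alternative this follows from $2^\beta\le1+\beta$. Therefore

$$J_k(q)\le e^{j\beta N}\big(1+C_4\beta N(1-\alpha/2)\big)\le(1+2j\beta N)\big(1+C_4\beta N-4j\beta N\big)\le1+C_4\beta N.$$

Let $k\to\infty$ with $q=q_0$. Since $f$ is continuous, monotone convergence proves the lemma. $\square$

### 3.5 Proof of Theorems 2.2 and 2.3

*Proof of Theorem 2.2.* Assume $f\not\equiv0$, and let $\overline W=\sup_{[t_0,t_1]}\|w\|_\infty$. We claim that there is $K=K(b,E)\ge2$ such that

$$\|f\|_\infty\le K^\lambda\|f\|_{L^1(E)}+e^{-\lambda}\overline W\qquad\text{for all }\lambda\ge\lambda_0:=C\Big(M^{12}+\frac1{t_1-t_0}\Big).\tag{3.17}$$

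Let $b=0$. If $n(q_0)>\lambda$, then $\|f\|_\infty\le e^{-\lambda}\overline W$ by the definition of $n(q_0)$. Otherwise we use Lemma 3.5. The set where $|f|\le(|E|/4)^{1/\beta}\|f\|_\infty$ has measure at most $|E|/2$, so

$$\|f\|_\infty\le(4/|E|)^{1+C\lambda}\|f\|_{L^1(E)}.$$

This gives (3.17) with $K=(2/|E|)^C$.

Let $b\ne0$. Use Lemma 3.4(a) with $\rho=1/\vartheta_0$, with $2\lambda$ in place of $\lambda$, and with a small ball $B_{\vartheta\rho}(x_0)\subset E$. The left side is $\|f\|_\infty$, and

$$m(x_0,\vartheta\rho)^2\le C_E\|f\|_\infty\|f\|_{L^1(E)}.$$

Young's inequality gives (3.17).

In particular $\|f\|_{L^1(E)}>0$. Put $\theta=1/(1+\log K)$ and $\lambda=\theta\log(\overline W/\|f\|_{L^1(E)})$. Both terms on the right of (3.17) then equal $\|f\|_{L^1(E)}^\theta\overline W^{1-\theta}$. If $\lambda\ge\lambda_0$, we use (3.17). If $\lambda<\lambda_0$, we use $\|f\|_\infty\le e^{\lambda_0}e^{-\lambda}\overline W$. In either case

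$$\|f\|_\infty\le2e^{\lambda_0}\|f\|_{L^1(E)}^\theta\overline W^{1-\theta}.$$

Together with (3.3), this proves (2.4). Smaller values of $\theta$ are obtained by increasing $K$. $\square$

*Proof of Theorem 2.3.* We use the density point argument of [19, 1]. There are a set $J$ of positive measure and a number $\theta$ such that Theorem 2.2 applies with this $\theta$ to every slice $D_t$, $t\in J$. For $b=0$ this follows from Fubini's theorem and the formula for $\theta_E$.

Let $l\in(t_0,t_1)$ be a density point of $J$. Put $z=1-\theta/2$, $l_k=l+z^kd$ and $d_k=l_k-l_{k+1}$. For small $d\in(0,1)$ we have $l_0<t_1$ and $|(l,l_k)\setminus J|\le d_k/4$ for all $k\ge0$. Thus the upper half of $(l_{k+1},l_k)$ contains a time $t\in J$ with

$$\|w(t)\|_{L^1(D_t)}\le4d_k^{-1}\|w\|_{L^1(D)}.$$

Apply (2.4) on $[l_{k+1},t]$ and (3.3) on $[t,l_k]$. We get

$$\|w(l_k)\|_\infty\le\exp\big(C_DM^{12}z^{-k}\big)\,\|w\|_{L^1(D)}^\theta\,\|w(l_{k+1})\|_\infty^{1-\theta}.$$

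Iterate this inequality. The series $\sum_k((1-\theta)/z)^k$ converges and $w$ is bounded, so $\|w(l_0)\|_\infty\le e^{C_DM^{12}}\|w\|_{L^1(D)}$. One more use of (3.3) gives (2.5). $\square$

## 4 Stability of the state observation problem

We first recall the meaning of (1.1). Let $\mathcal F(y)=-(1+ic)|y|^2y$, and let $\mathcal F'$ be its real derivative. In case (R), $\mathcal F'(y)=-3y^2$, regarded as a scalar matrix. Put $b_0=1$ in case (R) and $b_0=|b|$ in case (C).

Let $\xi_\varepsilon$ be a spatial mollification of $\xi$, and let $X_\varepsilon$ be the stationary solution of $(\mathcal P+b_0)X_\varepsilon=\xi_\varepsilon$. The constant $C'_\varepsilon=-\mathbb E\,\mathcal F'(X_\varepsilon)$ equals $3\mathbb EX_\varepsilon^2$ in case (R) and $2(1+ic)\mathbb E|X_\varepsilon|^2$ in case (C). Put $U_\varepsilon=\mathcal F'(X_\varepsilon)+C'_\varepsilon$, and define stationary processes $Y_\varepsilon,\Theta_\varepsilon$ by

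$$(\mathcal P+b_0)Y_\varepsilon=U_\varepsilon,\qquad(\mathcal P+b_0)\Theta_\varepsilon=\mathcal F(X_\varepsilon)+C'_\varepsilon X_\varepsilon.$$

With a second, logarithmically divergent constant $C''_\varepsilon$, the renormalized equation is

$$\mathcal Py_\varepsilon=\mathcal F(y_\varepsilon)+(C'_\varepsilon-C''_\varepsilon)y_\varepsilon+\xi_\varepsilon,\qquad y_\varepsilon(0)=y_0.\tag{4.1}$$

The following facts are known. See [3, 17, 18] for case (R). See [13] and [12, Section 3] for case (C), after rescaling and, if $b<0$, complex conjugation.

**Lemma 4.1.** *Fix a sufficiently small $\kappa\in(0,1/20)$. There are constants $C''_\varepsilon$, a sequence $\varepsilon\to0$ and an event of probability one on which the following hold.*

*(i) On bounded time intervals, uniformly in $\varepsilon$, the norms*
$$\|X_\varepsilon\|_{-1/2-\kappa},\qquad\|\Theta_\varepsilon\|_{1/2-\kappa},\qquad\|U_\varepsilon\|_{-1-\kappa},\qquad\|Y_\varepsilon\|_{1-\kappa},$$
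$$\|X_\varepsilon\circ\Theta_\varepsilon\|_{-\kappa},\qquad\|\overline{X_\varepsilon}\circ\Theta_\varepsilon\|_{-\kappa},\qquad\|U_\varepsilon\circ Y_\varepsilon-C''_\varepsilon\|_{-\kappa}$$
*are bounded. Moreover, $X_\varepsilon$ and $\Theta_\varepsilon$ converge in these norms to limits $X$ and $\Theta$.*

*(ii) Every $y_0\in\mathcal C^{-3/5}$ has a lifespan $T^*\in(0,\infty]$ such that $v_\varepsilon=y_\varepsilon-X_\varepsilon-\Theta_\varepsilon$ converges to a limit $v$ in $C([t_0,T];\mathcal C^{1/2+2\kappa})$ for all $0<t_0<T<T^*$. The solution of (1.1) is, by definition, $y=X+\Theta+v$.*

*(iii) In case (R), $T^*=\infty$, and $\sup_{[t_0,T]}\|v\|_{1/2+2\kappa}$ is bounded independently of $y_0$.*

Part (iii) is the "coming down from infinity" theorem [17, Theorem 1.1], followed by a restart of the local theory to reach the stated norm.

We can now state the main result.

**Theorem 4.1.** *Almost surely, the following holds for all $0<t_0<T$ and all solutions $y_1,y_2$ of (1.1) whose lifespans exceed $T$.*

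*(i) There is $\mathcal K<\infty$ such that, for every admissible $E\subset\mathbb T^3$,*
$$\|(y_1-y_2)(T)\|_\infty\le\mathcal K\,\|(y_1-y_2)(T)\|_{L^1(E)}^{\theta_E}.$$
*Here $\theta_E$ is the deterministic exponent of Theorem 2.2.*

*(ii) For every admissible $D\subset(t_0,T)\times\mathbb T^3$ there is $\mathcal K_D<\infty$ such that*
$$\|(y_1-y_2)(T)\|_\infty\le\mathcal K_D\,\|y_1-y_2\|_{L^1(D)}.$$

*In case (R), all sets of positive measure are admissible, and the constants depend only on the noise, $t_0$, $T$ and, in (ii), $D$. In case (C), they depend in addition on $b$, $c$ and an upper bound for*
$$L=\max_{j=1,2}\ \sup_{[t_0,T]}\|y_j-X-\Theta\|_{1/2+2\kappa}.$$

**Remark 4.1.** The number $L$ is always finite. Every admissible subset of $Q$ contains an admissible subset of $(t_0,T)\times\mathbb T^3$ for some $t_0>0$. Hence the Identification Problem has a positive answer in both cases, with no assumption on the solutions. Since (3.3) passes to the limit, solutions that agree at time $T$ also agree afterwards.

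**Remark 4.2.** In case (R), take $E=B_r(x_0)$, use $1/\theta_E=C\log(2/|E|)$, and let $r\to0$. It follows that $(y_1-y_2)(T)$ cannot vanish to infinite order at a point unless it vanishes identically. Thus the dynamical $\Phi^4_3$ model has the strong unique continuation property at every positive time.

**Remark 4.3.** We do not treat domains with boundary, and we make no claim about times preceding the observation. In case (C) we have not removed the dependence on $L$.

*Proof of Theorem 4.1.* We work on the event of Lemma 4.1. Let $y_{1,\varepsilon},y_{2,\varepsilon}$ be the corresponding solutions of (4.1). For small $\varepsilon$ they exist on $[0,T]$, and $\|v_{j,\varepsilon}\|_{1/2+2\kappa}\le L+1$ on $[t_0,T]$.

The noise cancels in $w_\varepsilon=y_{1,\varepsilon}-y_{2,\varepsilon}$. This function belongs to $C^1([t_0,T];C^\infty)$ and solves $\mathcal Pw_\varepsilon=V_\varepsilon w_\varepsilon$, where

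$$V_\varepsilon=U_\varepsilon-C''_\varepsilon+B_\varepsilon,\qquad B_\varepsilon=\int_0^1\big[\mathcal F'(X_\varepsilon+z_s)-\mathcal F'(X_\varepsilon)\big]ds,$$

and $z_s=\Theta_\varepsilon+sv_{1,\varepsilon}+(1-s)v_{2,\varepsilon}$.

Since $\mathcal F'$ is quadratic, the entries of the integrand are linear combinations of three kinds of products of real components:

- Products of two components of $z_s$ are bounded in $L^\infty$.
- Products of $X_\varepsilon$ and $v_{j,\varepsilon}$ are bounded in $\mathcal C^{-1/2-\kappa}$ by Lemma 2.1(i), because the regularities add up to $\kappa>0$.
- Products of $X_\varepsilon$ and $\Theta_\varepsilon$ are bounded in $\mathcal C^{-1/2-\kappa}$. The paraproducts are controlled by Lemma 2.1(i), and the resonant terms by Lemma 4.1(i).

Thus $B_\varepsilon$ is bounded in $\mathcal C^{-3/5}$. Next, $\mathcal PY_\varepsilon=U_\varepsilon-b_0Y_\varepsilon$, so

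$$V_\varepsilon-\mathcal PY_\varepsilon+(\mathcal PY_\varepsilon)\circ Y_\varepsilon=B_\varepsilon+b_0Y_\varepsilon-b_0Y_\varepsilon\circ Y_\varepsilon+\big(U_\varepsilon\circ Y_\varepsilon-C''_\varepsilon\big).$$

By Lemma 4.1(i), Condition 2.1 holds on $[t_0,T]$ for all small $\varepsilon$. The number $M$ depends only on the noise, $b$, $c$, $T$ and an upper bound for $L$.

Apply Theorem 2.2 to $w_\varepsilon$ on $[\max(t_0,T-1),T]$, using $\|w_\varepsilon\|_\infty\le C(L+1)$. Apply Theorem 2.3 on $[t_0,T]$. Since $w_\varepsilon=v_{1,\varepsilon}-v_{2,\varepsilon}$ converges to $y_1-y_2$ uniformly on $[t_0,T]\times\mathbb T^3$, both inequalities pass to the limit. This proves (i) and (ii).

In case (R), Lemma 4.1(iii) bounds $L$ independently of the initial data, which completes the proof. $\square$
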